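# Scaling limit of critical Potts and random-cluster models in a boundary magnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct the scaling limit of the loops of the critical planar random-cluster model with $1<q<4$ when a magnetic field acts on a straight piece of a free boundary. The limit is obtained by weighting the critical loops with a truncated convex function of their Minkowski contents on the boundary. For the Ising model this gives a conformally covariant deformation of CLE$(16/3)$, and we show that the field drives the model from free to plus boundary conditions. For other $q$, the limit exists along every sequence of meshes along which the zero-field loops converge.

We also find a transition in $q$. The limits with and without the field are equivalent when $q<2+\sqrt2$, which includes the Ising and three-state Potts models. They are mutually singular when $q\ge 2+\sqrt2$.

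## 1. Introduction

### 1.1. The model informally

The *Potts model* colours the vertices of a graph with $q$ colours and rewards neighbours that agree. In its *random-cluster representation*, a set of open edges has weight $p$ for each open edge, $1-p$ for each closed edge and $q$ for each cluster. This makes sense for real $q$. We take $1<q<4$ and the critical value $p=\sqrt q/(1+\sqrt q)$, and work on the square lattice of mesh $\delta$.

Free boundary conditions are expected to be unstable. A weak field on the boundary that favours one colour should be invisible at short distances and should act as a fixed boundary condition at long distances. This is the basic example of a *boundary renormalization group flow* [AL, GZ, CZ, AOS]. In physics it is defined by adding the integral of the boundary spin to the action. We address the problem of realizing it as a probability measure which is the scaling limit of the lattice model.

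#### 1.1.1. The role of the boundary dimension

Set
$$\kappa=\frac{4\pi}{\arccos(-\sqrt q/2)},\qquad d=2-\frac8\kappa .$$
Roughly $1/r$ clusters of diameter $r$ touch the boundary, each at roughly $(r/\delta)^d$ vertices. The field should therefore have size about $\delta^d$.

These clusters contribute $r^{2d-1}$ to the variance of the rescaled boundary magnetization. The sum over dyadic $r$ diverges when $d\le 1/2$, that is, when $q\ge2$. So already for the Ising model one cannot take a limit of the magnetization and exponentiate it. The fluctuations of these contributions have variance $r^{4d-1}$. This gives a second threshold $d=1/4$, which corresponds to $\kappa=32/7$ and $q=2+\sqrt2$.

### 1.2. Boundary lengths and the main results

Let $\Omega$ be a Jordan domain in the upper half-plane, and let $J$ be an interval inside a straight piece $\partial\Omega\cap\mathbb R$ of its boundary. Let $h\ge0$ be a bounded, piecewise continuous function on $J$ with $\int h>0$. Fix a sign $\varsigma=\pm1$, where $\varsigma=-1$ is allowed only if $q\geq2$. Precise conventions are in Section 2.

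Take the critical Potts model with free boundary conditions on an approximation $\Omega_\delta$ of $\Omega$, and multiply its weights by
$$\exp\Big(\varsigma\, a_\delta\sum_{x\in J}h(x)\mathbf 1_{\sigma_x=1}\Big).$$
Here $a_\delta$ is $\delta$ divided by the probability that the centre of a unit half-disc is connected to its wired semicircle.

The *boundary length* of a cluster $\mathcal C$ is $\ell^h_\delta(\mathcal C)=a_\delta\sum_{x\in \mathcal C\cap J}h(x)$. The total length of all clusters is deterministic. Hence summing over the colours gives the random-cluster measure
$$\mathbb P^h_\delta(\omega)\propto\mathbb P^0_\delta(\omega)\exp\Big(\sum_{\mathcal C}W\big(\ell^h_\delta(\mathcal C)\big)\Big),\qquad W(t)=\log\frac{q-1+e^{\varsigma t}}{q}-\frac{\varsigma t}{q},\tag{1.1}$$
where $\mathbb P^0_\delta$ is the critical measure with free boundary conditions. For non-integer $q$ we take (1.1) as the definition. For $\eta>0$ let
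$$W_\eta(t)=\big(W(t)-W(\eta)-W'(\eta)(t-\eta)\big)\mathbf 1_{t\ge\eta}.$$
Let $\Gamma_\delta$ be the collection of all loops separating primal and dual clusters. A loop is called *outer* if it is the exterior boundary of a primal cluster.

**Theorem 1.1.** *Let $1<q<4$. Let $\delta\to0$ along a sequence for which the law of $\Gamma_\delta$ under $\mathbb P^0_\delta$ converges, say to $\mathbb P^0$. Then its law under $\mathbb P^h_\delta$ converges along the same sequence to a law $\mathbb P^h\ne\mathbb P^0$ with the following properties.*

*(a) With $c_*$ as in (2.1), the limit*
$$\ell^h(\gamma)=\lim_{\varepsilon\to0}c_*^{-1}\varepsilon^{d-1}\int_Jh(x)\mathbf 1_{\operatorname{dist}(x,\gamma)\le\varepsilon}\,dx$$
*exists in probability for every outer loop $\gamma$. With normalizing constants $Z_\eta<\infty$, we have the weak limit*
$$\mathbb P^h=\lim_{\eta\to0}\ Z_\eta^{-1}\exp\Big(\sum_{\gamma\text{ outer}}W_\eta\big(\ell^h(\gamma)\big)\Big)\,\mathbb P^0 .$$

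*(b) Suppose that a conformal map $\varphi:(\Omega,J)\to(\tilde\Omega,\tilde J)$ sends $\mathbb P^0$ to a zero-field limit $\tilde{\mathbb P}^0$ in $\tilde\Omega$. Then it sends $\mathbb P^h$ to $\tilde{\mathbb P}^{\tilde h}$, where $h=(\tilde h\circ\varphi)\,|\varphi'|^d$.*

*(c) The laws $\mathbb P^h$ and $\mathbb P^0$ are equivalent if $q<2+\sqrt2$, and mutually singular if $q\ge2+\sqrt2$.*

*For $q=2$ no subsequence is needed, $\mathbb P^0$ is nested CLE$(16/3)$, and (b) applies to every $\varphi$.*

By (b), dilating the domain by a factor $\lambda$ has the same effect as multiplying the field by $\lambda^d$. Thus the long-distance end of the flow is the limit of strong fields. We identify it for the Ising model, writing $+$ for colour $1$. Let $K_\rho$ be the set of vertices of $\Omega_\delta$ at distance at least $\rho$ from $J$.

**Theorem 1.2.** *Let $q=2$ and $\varsigma=1$. Let $\mu^\lambda_\delta$ be the law of the spins when $h\equiv\lambda$, and let $\mu^+_\delta$ be their law when all spins on $J$ are fixed to $+$. For every $\rho>0$,*
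$$\lim_{\lambda\to\infty}\ \limsup_{\delta\to0}\ \max_\tau\left|\frac{\mu^+_\delta(\sigma|_{K_\rho}=\tau)}{\mu^\lambda_\delta(\sigma|_{K_\rho}=\tau)}-1\right|=0 .$$

**Remark 1.3.** Every sequence of meshes has a subsequence as in Theorem 1.1. For $q\neq2$, the zero-field limit is expected to be nested CLE$(\kappa)$. This is known in the whole plane [O1], but to our knowledge not in a fixed domain with free boundary conditions; see [Pe]. Once it is proved, the last sentence of Theorem 1.1 extends to all $q$, with CLE$(\kappa)$ as the limit. Theorem 1.1 as stated does not need it, but for $q\ne2$ it does use the convergence of one interface from the preprint [O1]. We do not identify the strong-field limit for $q\ne2$.

The main step is the choice of the cutoff $W_\eta$. Discarding clusters of small diameter need not preserve the FKG inequality. Discarding the convexity of $W$ on $[0,\eta]$ does preserve it. A single comparison inequality (Lemma 4.2) then shows that the cutoff changes the law of the macroscopic clusters by $O(\eta)$, uniformly in $\delta$, even in the singular regime.

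### 1.3. Previous results on boundary fields and near-critical limits

The half-plane Ising model in a boundary field was solved by McCoy and Wu [MW]. The continuum theory was studied in [GZ, CZ], and the flows of the three-state Potts model were predicted in [AOS]. These works concern free energies, spectra and correlation functions. We know of no earlier construction of the limit as a law on loops, for any $q>1$.

The closest rigorous results concern fields in the bulk. Camia, Garban and Newman [CGN] constructed the near-critical Ising limit by exponentiating the magnetization field, and Papon [Pa] treated the interface. In that setting the magnetization converges and has exponential moments. Singularity of near-critical limits was proved by Nolin and Werner [NW] for percolation, and by Garban and Kupiainen [GK] for the thermal perturbation of the Ising model.

Several of our tools are borrowed.

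- The second moment comparison of counting measures in Section 5 follows Garban, Pete and Schramm [GPS]; see also [CCK, O2].
- The coupling of conditioned measures goes back to Kesten [Ke], and we use the monotone form found in [Ca].
- The FKG property in a field is classical [BBCK].
- Removing a cluster to compare with a smaller graph is a standard device, used with a field in [DM].
- The parity argument for even subgraphs in Section 7 is of the kind used in [HKK].

### 1.4. Organization of the article

Section 2 contains the definitions and the results quoted at zero field. Section 3 gives a priori bounds for boundary lengths, and Section 4 proves the comparison inequality. In Section 5 we show that the lengths converge. Section 6 contains the estimates behind the threshold $2+\sqrt2$. Theorem 1.2 is proved in Section 7 and Theorem 1.1 in Section 8.

## 2. The setup and the results used at zero field

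### 2.1. Domains and loops

We assume that $\Omega$ is bounded and $J$ is compact. We also assume that, for some $r_0\in(0,1]$, the domain contains the open half-disc of radius $2r_0$ about each point of $J$.

The graph $\Omega_\delta$ is the part of $\delta\mathbb Z^2$ enclosed by a simple lattice polygon in the closed upper half-plane. These polygons converge uniformly to $\partial\Omega$ as curves, and they follow the real line within distance $r_0$ of $J$. In lattice formulas, $x\in J$ ranges over vertices, and centres of half-discs are rounded to vertices.

Loops are drawn on the medial lattice and are labelled as outer or not. Two loops are compared in the uniform distance modulo reparametrization. Two collections are within distance $\varepsilon$ if some partial matching preserves labels, covers all loops of diameter greater than $\varepsilon$, and pairs loops at distance at most $\varepsilon$. Collections with finitely many loops above each positive diameter, counted with multiplicity, form a Polish space.

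The zero-field laws are tight by [AB] and Theorem A below. For $q=2$ they converge to nested CLE$(16/3)$, by the theorems of Kemppainen and Smirnov [KS1, KS2]. In that case the label of a loop is the parity of its nesting depth, which passes to the limit (see [Pe, Section 3]).

We use the FKG inequality, Holley's criterion and the domain Markov property freely [Gr]. The constant $c>0$ and the constants in $\lesssim,\asymp,O(\cdot)$ do not depend on $\delta$ or on the radii involved. They may depend on $q,\Omega,J,h$. We write $a=a_\delta$.

### 2.2. Crossings and arms

For a real vertex $x$, let $B(x,r)$ be the union of the lattice squares in the upper half-disc of radius $r$ about $x$, and let $\partial B(x,r)$ be its semicircular boundary path. Both equal $\{x\}$ if $r<2\delta$. We omit $x$ when it is $0$.

The half-annulus $A(x,r,R)$ consists of the edges of $B(x,R)$ that are not in $B(x,r)$. A *crossing* is an open path between its two semicircles. An *arch* is an open path from the real line to the real line that separates them.

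Let $\pi(r,R)$ be the probability of $B(r)\leftrightarrow\partial B(R)$ in $B(R)$, when $\partial B(R)$ is wired and the real line is free. Set $\pi(r,R)=1$ for $r\geq R$. Then $a=\delta/\pi(0,1)$.

**Theorem A** ([DMT, Theorem 1.2]). *Let $1\le q<4$ and $M>1$. There is $c>0$ with the following property. If two opposite sides of a discrete quad have extremal distance in $[1/M,M]$, then, under any boundary conditions, they are joined by an open path with probability in $[c,1-c]$.*

The following consequences are standard. Their proofs are recalled in Appendix A.

**Lemma 2.1.** *Let $R\ge2r$.*

*(i) Let $r\ge\delta$, and put any boundary conditions on $A(x,r,R)$, possibly with wirings on the real line. The probability of an arch and the probability of no crossing are both at least $c$ and at least $1-O((r/R)^c)$.*

*(ii) For $r\geq\delta$, the probabilities of an increasing event in $B(x,r)$ under two boundary conditions on $\partial B(x,R)$ have ratio $1+O((r/R)^c)$.*

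*(iii) Under any boundary conditions on the two semicircles, $A(x,r,R)$ is crossed with probability $\asymp\pi(r,R)$. Moreover $\pi(r,u)\pi(u,R)\asymp\pi(r,R)$ for $r\le u\le R$, and changing a radius by a bounded factor changes $\pi$ by a bounded factor.*

*(iv) Under the same conditions, the number $N$ of open components of $A(x,r,R)$ that contain a crossing satisfies $\mathbb EN\lesssim\pi(r,R)$ and $\mathbb E[N;N\ge2]\lesssim\pi(r,R)^2$.*

**Theorem B** ([CDHKS] for $q=2$; [O1, Theorem 1.1(i)] for $1\le q<4$). *Consider lattice domains that converge uniformly to a Jordan domain with two marked boundary points. With one arc wired and the other free, the interface converges in law, as a curve, to chordal SLE$(\kappa)$.*

We need this only in the unit half-disc. Let $F(\varepsilon)$ be the probability that SLE$(\kappa)$ from $-1$ to $1$ in that domain comes within distance $\varepsilon$ of $0$. Theorem B gives $\pi(\varepsilon,1)\to F(\varepsilon)$ as $\delta\to0$ at every continuity point of $F$.

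Lawler [La] proved that SLE$(\kappa)$ in the half-plane comes within distance $\varepsilon$ of $1$ with probability asymptotic to a positive multiple of $\varepsilon^{8/\kappa-1}$. Hence, for some $c_*>0$,
$$F(\varepsilon)\sim c_*\varepsilon^{1-d}\qquad(\varepsilon\to0).\tag{2.1}$$

### 2.3. The natural length at scale $r$

Fix any $b\in(0,d)$; constants may depend on it. We claim that $\pi(r,R)\gtrsim(r/R)^{1-b}$ for $\delta\le r\le R$.

Indeed, let $c_0$ be the constant in the lower bound $\pi(r,R)\ge c_0\pi(r,u)\pi(u,R)$. By (2.1) we can fix $M$ so large that $c_0\pi(R/M,R)\ge M^{b-1}$ whenever $R/\delta$ is large enough. The claim follows by iteration.

For $r\ge\delta$ put
$$m(r)=r/\pi(r,1).$$
For $\delta\le r\le R\lesssim1$, Lemma 2.1(iii) and the claim give
$$m(r)\asymp a\,\frac r\delta\,\pi(0,r),\qquad r\le m(r)\lesssim(r/R)^b\,m(R).\tag{2.2}$$
By (2.1), for each fixed $r\le1$,
$$m(r)\asymp r^d\quad\text{once $\delta$ is small enough,}\tag{2.3}$$
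with constants independent of $r$.

## 3. A priori bounds for boundary lengths

Write $L(\mathcal C)=a\,\#(\mathcal C\cap J)$, so that $\ell^h_\delta\lesssim L$. For $r\in\{\delta,2\delta,4\delta,\dots\}$, a cluster has *scale* $r$ if its diameter lies in $[r,2r)$. Single vertices have scale $\delta$.

The first lemma concerns the free measure on a fixed half-disc that is much larger than $\Omega$. This measure dominates the free measure on each of its subgraphs.

**Lemma 3.1.** *Let $x\in J$ and $\delta\le\rho\lesssim1$. Put $T=\partial B(x,\rho)$ and*
$$L_T=a\,\#\{y\in\delta\mathbb Z:|y-x|\le8\rho,\ y\leftrightarrow T\}.$$
*There is $c_1<\infty$ such that, for all $k\geq1$,*
$$\mathbb E[L_T^k]\le c_1^k\,k!^{1-b}m(\rho)^k,\qquad\mathbb E[L_T^k;\,x\leftrightarrow T]\le c_1^k\,k!^{1-b}m(\rho)^k\,\pi(0,\rho).$$

*Proof.* For a set $S$ of real vertices, let $E(S)$ be the event that every point of $S$ is connected to $T$. Let $y$ be a real vertex at distance $s$ from $S\cup T$. We first show that
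$$\mathbb P(E(S\cup\{y\}))\lesssim\pi(0,s)\,\mathbb P(E(S)).\tag{3.1}$$
This is trivial if $s\lesssim\delta$.

Otherwise, let $E^*$ be the event that $E(S)$ holds after all edges of $B(y,s/4)$ are opened. It is increasing and depends only on the other edges. Conditioning on those edges bounds the left side of (3.1) by $\pi(0,s/4)\mathbb P(E^*)$.

If $E^*$ occurs and $A(y,s/4,s/2)$ contains an arch, then $E(S)$ occurs, because paths can be rerouted along the arch. So $\mathbb P(E^*)\lesssim\mathbb P(E(S))$ by FKG and Lemma 2.1(i). This proves (3.1).

Now let $S\subset[x-8\rho,x+8\rho]$ have $j$ points. Together with $x\pm\rho$, they cut this interval into at most $j+3$ gaps. Replace gap lengths smaller than $\delta$ by $\delta$; the total length is still $O(\rho)$.

By (2.2), the sum of $a\pi(0,s)$ over the vertices $y$ in a gap of length $u$ is $\lesssim m(u)\lesssim(u/\rho)^bm(\rho)$. By concavity of $u^b$,
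$$a\sum_{|y-x|\le8\rho}\mathbb P(E(S\cup\{y\}))\lesssim(j+3)^{1-b}\,m(\rho)\,\mathbb P(E(S)).$$
Apply this $k$ times, starting from $S=\emptyset$ or from $S=\{x\}$. ∎

**Lemma 3.2.** *For fixed $k\ge1$ and $\lambda\geq0$,*
$$\mathbb E^0_\delta\sum_{\mathcal C\text{ of scale }r}L(\mathcal C)^ke^{\lambda L(\mathcal C)}\lesssim\frac{m(r)^k}{r}.$$

*Proof.* The case $r\lesssim\delta$ is immediate. Otherwise, write one factor $L(\mathcal C)$ as a sum over $x\in J$. If the cluster of $x$ has scale $r$, then it meets $T=\partial B(x,r/4)$ and satisfies $L\le L_T$. The left side is therefore at most
$$a\sum_{x\in J}\mathbb E\big[L_T^{k-1}e^{\lambda L_T};\,x\leftrightarrow T\big].$$
Expand the exponential and use Lemma 3.1. The series converges because $b>0$ and $m(r)\lesssim1$. The result is $\lesssim(a/\delta)\pi(0,r)m(r)^{k-1}\asymp m(r)^k/r$. ∎

We also need a lower bound. Put
$$I_-(x,r)=[x-3r,x-2r),\qquad I_+(x,r)=[x+2r,x+3r).$$

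**Lemma 3.3.** *Let $r\le 1$, with $r/\delta$ larger than a fixed constant. Under the free measure on $A(x,r,4r)$, with probability at least $c$, some cluster has at least $c\,m(r)/a$ vertices in each of $I_-(x,r)$ and $I_+(x,r)$.*

*Proof.* Let $y_\pm=x\pm5r/2$. Let $L_\pm$ be $a$ times the number of real vertices in $B(y_\pm,r/8)$ that are connected to $\partial B(y_\pm,r/2)$.

We have $\mathbb EL_\pm\gtrsim m(r)$ by Lemma 2.1(iii), and $\mathbb EL_\pm^2\lesssim m(r)^2$ by Lemma 3.1. By the Paley–Zygmund inequality, $L_\pm\ge c\,m(r)$ with probability at least $c$.

By FKG and Theorem A, with probability at least $c$ both of these events occur, both half-annuli $A(y_\pm,r/8,r/4)$ contain arches, and $B(y_-,r/8)\leftrightarrow B(y_+,r/8)$. All the counted vertices then lie in one cluster. ∎

## 4. Comparison of potentials

### 4.1. Admissible potentials

Call $V:[0,\infty)\to[0,\infty)$ *admissible* if it is convex, $V(t)\le t$, and
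$$V(t+t')-V(t)-V(t')\le\log q\qquad\text{for all }t,t'\geq 0.\tag{4.1}$$
Then $V(0)=0$. By convexity, the left side of (4.1) is non-negative and non-decreasing in $t$ and $t'$.

The function $W$ satisfies $W(0)=W'(0)=0$, $0<W''\le1/4$ and $W'\le1$. For $W$, condition (4.1) reduces to $1\le q-1+e^{\varsigma t}+e^{\varsigma t'}$, which holds by our assumption on $\varsigma$. So $W$ is admissible.

The same is true of $uW$ for $0\le u\le1$. It is also true of $W_\eta$, because both $W_\eta$ and $W-W_\eta$ are convex, non-negative and vanish at $0$. Note that
$$0\le W(t)-W_\eta(t)\le\eta t/4.\tag{4.2}$$

For a subgraph $D\subset\Omega_\delta$, let $\mathbb P^0_D$ be its free critical measure. Abbreviate $\ell=\ell^h_\delta$, and define
$$\Phi_V=\sum_{\mathcal C}V(\ell(\mathcal C)),\qquad Z^V_D=\mathbb E^0_D[e^{\Phi_V}],\qquad\mathbb P^V_D=e^{\Phi_V}\mathbb P^0_D/Z^V_D .$$
We omit $D$ when $D=\Omega_\delta$. Thus $\mathbb P^W=\mathbb P^h_\delta$. If $V\ge0$ is convex and $V(0)=0$, then $\Phi_V$ is an increasing function of the configuration.

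**Lemma 4.1.** *For admissible $V$, the measure $\mathbb P^V_D$ is monotonic. It is stochastically increasing in $D$ and in $h$, and it is dominated by the critical measure with $J$ wired.*

*Proof.* Condition on all edges but one. If the endpoints of that edge are connected, the odds that it is open are $p/(1-p)$. If they lie in distinct clusters of lengths $t$ and $t'$, the odds are
$$\frac p{1-p}\,q^{-1}\,e^{V(t+t')-V(t)-V(t')} .$$
By (4.1) and convexity, the odds increase with the configuration and with $h$. They are at most the odds with $J$ wired. Holley's criterion gives all the claims except the one about $D$. That one follows because $\mathbb P^V_D$ is obtained by conditioning the edges outside $D$ to be closed. ∎

### 4.2. The comparison inequality

**Lemma 4.2.** *Let $V_0$ and $V_1$ be admissible, and suppose that $\psi=V_1-V_0$ is convex and non-negative. Let $\mathcal C_1,\dots,\mathcal C_n$ be disjoint connected subgraphs of $\Omega_\delta$, and let $E$ be the event that each of them is a cluster. Then*
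$$\mathbb P^{V_1}(E)\le\exp\Big(\sum_i\psi(\ell(\mathcal C_i))\Big)\,\mathbb P^{V_0}(E).$$

*Proof.* Let $D$ be the subgraph induced by the remaining vertices. On $E$, all edges between $D$ and the $\mathcal C_i$ are closed. Hence, for every $V$,
$$\mathbb P^V(E)=\mathbb P^0_\delta(E)\,e^{\sum_iV(\ell(\mathcal C_i))}\,Z_D^V/Z^V .$$
It remains to show that $Z^{V_1}_D/Z^{V_0}_D\le Z^{V_1}/Z^{V_0}$. The two sides are $\mathbb E^{V_0}_D[e^{\Phi_\psi}]$ and $\mathbb E^{V_0}[e^{\Phi_\psi}]$. The function $\Phi_\psi$ is increasing, and adding isolated vertices does not decrease it. So Lemma 4.1 gives the inequality. ∎

Taking $V_0=0$ and $n=1$, and using Lemma 3.2, we obtain for every admissible $V$
$$\mathbb E^V\sum_{\mathcal C\text{ of scale }r}L(\mathcal C)^k\lesssim\frac{m(r)^k}r .\tag{4.3}$$

Let $U_\rho$ be the family of clusters that meet $K_\rho$, and let $\ell(U_\rho)$ be their total length. A cluster that meets both $K_\rho$ and $J$ has diameter at least $\rho$. So (4.3) gives $\mathbb E^V\ell(U_\rho)\le C_\rho$, with $C_\rho$ independent of $\delta$ and $V$.

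Specifying the value of $U_\rho$ is an event of the type considered in Lemma 4.2. This has two consequences.

**Proposition 4.3.** *(a) The laws of $U_\rho$ under $\mathbb P^W$ and $\mathbb P^{W_\eta}$ are at total variation distance at most $C_\rho\eta$.*

*(b) If $V$ is admissible and the event $E$ is determined by $U_\rho$, then $\mathbb P^V(E)\le C_\rho/M+e^M\mathbb P^0_\delta(E)$ for every $M>0$.*

*Proof.* If two probability mass functions satisfy $P_1\le e^XP_0$ with $X\ge0$, then their total variation distance is at most $E_1[1-e^{-X}]\le E_1X$. By Lemma 4.2 and (4.2) we may take $X=\eta\,\ell(U_\rho)/4$. This proves (a).

For (b), apply Lemma 4.2 with $V_0=0$ on $\{\ell(U_\rho)\le M\}$, and Markov's inequality on the complement. ∎

The family $U_\rho$ contains all macroscopic clusters with high probability. More precisely, for admissible $V$ and $\delta\le\rho\le r_0/2$,
$$\mathbb P^V(\text{some cluster of diameter}>\varepsilon\text{ avoids }K_\rho)\lesssim\rho^{-1}e^{-c\varepsilon/\rho}.\tag{4.4}$$
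To see this, place a row of $O(1/\rho)$ disjoint squares of side comparable to $\rho$ along $J$. Such a cluster crosses at least $c\varepsilon/\rho-O(1)$ consecutive squares horizontally. This is an increasing event, so by Lemma 4.1 we may wire $J$. Then apply Theorem A in one square after another.

### 4.3. A variance bound

**Lemma 4.4.** *Let $f\geq0$ be a function on sets of vertices such that $\Phi=\sum_{\mathcal C}f(\mathcal C)$ is increasing. For admissible $V$,*
$$\operatorname{Var}^V(\Phi)\le\mathbb E^V\sum_{\mathcal C}f(\mathcal C)^2 .$$

*Proof.* Given that $\mathcal C$ is a cluster, the rest of the configuration has law $\mathbb P^V_D$, where $D=\Omega_\delta\setminus\mathcal C$. Lemma 4.1 gives $\mathbb E^V_D\Phi\le\mathbb E^V\Phi$. Therefore
$$\mathbb E^V\sum_{\mathcal C\ne\mathcal C'}f(\mathcal C)f(\mathcal C')\le(\mathbb E^V\Phi)^2,$$
which is the claim. ∎

## 5. Convergence of boundary lengths

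### 5.1. Replacing a vertex by a half-disc

For $r\in\{0,\varepsilon\}$ and $x\in J$, put
$$X^r_x(\mathcal C)=\frac{\mathbf 1\{\mathcal C\cap B(x,r)\ne\emptyset\}}{\pi(r,1)},\qquad\Delta_x=X_x^0-X_x^\varepsilon .$$

**Lemma 5.1.** *Fix $R\in(0,1]$ and $\theta>0$. The following holds if $\varepsilon$ is small enough and $\delta\le\varepsilon$. Let $\xi$ be any boundary condition on $\partial B(R)$, and let $f$ be a function on subsets of $\partial B(R)$ with $|f|\le1$ and $f(\emptyset)=0$. Then*
$$\Big|\mathbb E^\xi\sum_{\mathcal C}\Delta_0(\mathcal C)\,f(\mathcal C\cap\partial B(R))\Big|\le\theta .$$
*Here $\mathbb E^\xi$ refers to the critical measure on $B(R)$, and clusters are formed using the wirings of $\xi$.*

*Proof.* Let $8\varepsilon\le u\le R/2$. For $r\in\{0,\varepsilon\}$ set
$$E_r=\{B(r)\leftrightarrow\partial B(u)\},\qquad S_r=\sum_{\mathcal C\cap B(r)\ne\emptyset}f(\mathcal C\cap\partial B(R)),\qquad s_r=\mathbb E^\xi[S_r\mid E_r].$$
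Note that $S_r=0$ outside $E_r$. We first prove
$$|s_0-s_\varepsilon|\lesssim(\varepsilon/u)^c.\tag{5.1}$$

Sample $\omega\sim\mathbb P^\xi$ and $\omega_r\sim\mathbb P^\xi(\cdot\mid E_r)$ one edge at a time, using common uniform variables. Since $E_r$ is increasing, FKG and monotonicity give $\omega_r\ge\omega$ on the revealed edges.

The order is as follows. Start with the faces that touch $B(\varepsilon)$, and reveal their edges. Continue with each face of the upper half-plane that is reached by crossing an edge closed in $\omega$. If $\omega$ has an arch in $A(2\varepsilon,u/2)$, the exploration stops inside $B(u)$. By Lemma 2.1(i), this fails with probability $O((\varepsilon/u)^c)$.

On success, the outer boundary of the explored region is an arch $\alpha$ that is open in all three configurations, and nothing beyond it has been revealed. Reveal the remaining edges below $\alpha$.

Beyond $\alpha$, both $\omega_0$ and $\omega_\varepsilon$ now have the law with $\alpha$ wired, conditioned on $\alpha\leftrightarrow\partial B(u)$. We take them to be equal there. In $\omega_r$, the cluster of $\alpha$ meets $B(r)$, and no other cluster joins $B(r)$ to $\partial B(R)$. So $S_0(\omega_0)=S_\varepsilon(\omega_\varepsilon)$.

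On failure, use $|S_0|\le1$ and $|S_\varepsilon|\le N$, where $N$ counts the crossing components of $A(\varepsilon,u)$. By Lemma 2.1,
$$\mathbb E^\xi[N;N\ge2\mid E_\varepsilon]\lesssim\pi(\varepsilon,u)\lesssim(\varepsilon/u)^c .$$
This proves (5.1).

Let $\mathbb P^{\rm w}$ be the measure on $B(1)$ with wired semicircle, and put $p_r=\pi(r,1)/\mathbb P^{\rm w}(E_r)$. This is the special case of $s_r$ in which $R=1$, $\xi$ is wired, and $f=1$ on non-empty sets. So $|p_0-p_\varepsilon|\lesssim(\varepsilon/u)^c$.

Lemma 2.1(iii) and (iv) give $p_r\asymp\pi(u,1)$ and $|s_r|\lesssim\pi(u,R)$. Lemma 2.1(ii), applied to $E_r$, gives
$$\frac{\mathbb E^\xi S_r}{\pi(r,1)}=\big(1+O((u/R)^c)\big)\frac{s_r}{p_r}.$$
The quantity in the lemma is the difference of these two expressions. It is therefore
$$\lesssim\frac{(u/R)^c}{\pi(R,1)}+\frac{(\varepsilon/u)^c}{\pi(u,1)^2}.$$
Since $\pi(u,1)\gtrsim u$, we can choose first $u$ and then $\varepsilon$ to make this less than $\theta$. ∎

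### 5.2. The second moment estimate

Let $g\ge0$ be bounded and piecewise continuous on $J$. Define
$$\ell^g_\delta=\delta\sum_{x\in J}g(x)X^0_x,\qquad\ell^g_{\delta,\varepsilon}=\delta\sum_{x\in J}g(x)X^\varepsilon_x .$$
The first definition agrees with the one in the introduction.

**Lemma 5.2.** *For every $\rho\in(0,r_0]$,*
$$\lim_{\varepsilon\to0}\ \sup_{\delta\le\varepsilon}\ \mathbb E^0_\delta\sum_{\mathcal C\in U_\rho}\big(\ell^g_\delta(\mathcal C)-\ell^g_{\delta,\varepsilon}(\mathcal C)\big)^2=0 .$$

*Proof.* Constants may depend on $\rho$ and $g$. The expectation equals
$$\delta^2\sum_{x,y\in J}g(x)g(y)H(x,y),\qquad H(x,y)=\mathbb E^0_\delta\sum_{\mathcal C\in U_\rho}\Delta_x(\mathcal C)\Delta_y(\mathcal C).$$
Fix $R\le\rho/32$, and let $\varepsilon\ll R$.

*Distant pairs.* Suppose $|x-y|\ge4R$, and condition on the edges outside $B(x,R)$. Only clusters that meet $\partial B(x,R)$ contribute. For these, $\mathbf 1_{\mathcal C\in U_\rho}\Delta_y(\mathcal C)$ is a function of $\mathcal C\cap\partial B(x,R)$. Its absolute value is at most
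$$\sum_{r\in\{0,\varepsilon\}}\frac{\mathbf 1\{B(y,r)\leftrightarrow\partial B(y,R)\}}{\pi(r,1)} .$$
This bound is determined by the conditioning and has mean $\lesssim1/\pi(R,1)$. By Lemma 5.1, $H(x,y)\to0$ as $\varepsilon\to0$, uniformly in $\delta$ and in such pairs.

*Nearby pairs.* Suppose $|x-y|<4R$, and let $u=\max(|x-y|,\delta)$. We claim that, for $r,r'\in\{0,\varepsilon\}$,
$$\mathbb E^0_\delta\sum_{\mathcal C\in U_\rho}X^r_x(\mathcal C)X_y^{r'}(\mathcal C)\lesssim\frac1{\pi(u,1)}.\tag{5.2}$$

First let $u\ge8\max(r,r',\delta)$. A contribution requires crossings of $A(x,r,u/3)$ and $A(y,r',u/3)$. The number of contributing clusters is at most the number of crossing components of $A(x,2u,\rho/2)$. These three regions are disjoint, so Lemma 2.1 gives the bound
$$\frac{\pi(r,u)\,\pi(r',u)\,\pi(u,\rho)}{\pi(r,1)\,\pi(r',1)}\lesssim\frac1{\pi(u,1)}.$$

Otherwise we may assume $r\ge r'$. Counting only the crossing components of $A(y,r',\rho/2)$ gives the bound $O(1/\pi(r,1))$. This implies (5.2), because $u\le8\max(r,\delta)$.

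By (5.2) and (2.2), the nearby pairs contribute $O(m(R))=O(R^b)$. Let $\varepsilon\to0$ and then $R\to0$. ∎

### 5.3. Passing to the limit

For a loop $\gamma$, set
$$\ell^g_\varepsilon(\gamma)=F(\varepsilon)^{-1}\int_Jg(x)\mathbf 1_{\operatorname{dist}(x,\gamma)\le\varepsilon}\,dx .$$

**Proposition 5.3.** *Let $V$ be admissible. Suppose that $\Gamma_\delta$ converges in law under $\mathbb P^V$ along a sequence, and use a coupling in which $\Gamma_\delta\to\Gamma$ almost surely. For every outer loop $\gamma\in\Gamma$, the limit $\ell^g(\gamma)=\lim_{\varepsilon\to0}\ell^g_\varepsilon(\gamma)$ exists in probability. If $\mathcal C_\delta$ is the cluster whose outer loop is matched to $\gamma$, then $\ell^g_\delta(\mathcal C_\delta)\to\ell^g(\gamma)$ in probability.*

*Proof.* Call $\varepsilon$ regular if $F$ is continuous at $\varepsilon$ and, almost surely, the set $\{x\in J:\operatorname{dist}(x,\gamma)=\varepsilon\}$ is Lebesgue null for every $\gamma\in\Gamma$. By Fubini's theorem, almost every $\varepsilon$ is regular.

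The distances from a point of $J$ to a cluster and to its outer loop differ by $O(\delta)$. Hence, for regular $\varepsilon$,
$$\ell^g_{\delta,\varepsilon}(\mathcal C_\delta)\to\ell^g_\varepsilon(\gamma)\quad\text{almost surely}.$$

By (4.4), no loop of $\Gamma$ is contained in $J$. So for some $\rho>0$ we have $\mathcal C_\delta\in U_\rho$ for all small $\delta$. The sum in Lemma 5.2 is determined by $U_\rho$. By Proposition 4.3(b), it tends to zero in $\mathbb P^V$-probability as $\varepsilon\to0$, uniformly in $\delta\le\varepsilon$.

It follows that $\ell^g_\varepsilon(\gamma)$ is Cauchy in probability along regular $\varepsilon$, and that $\ell^g_\delta(\mathcal C_\delta)$ has the same limit. The restriction to regular $\varepsilon$ can be dropped, by (2.1) and the monotonicity of the integral in $\varepsilon$. ∎

Given two limiting laws, we can choose a sequence of $\varepsilon$ along which the convergence is almost sure for both. We may then regard $\ell^g$ as the same measurable function under both laws.

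## 6. The effect of the field on the small loops

### 6.1. Relative entropy

**Proposition 6.1.** *If $d>1/4$, the relative entropies $H(\mathbb P^h_\delta\,|\,\mathbb P^0_\delta)$ and $H(\mathbb P^0_\delta\,|\,\mathbb P^h_\delta)$ are bounded uniformly in $\delta$.*

*Proof.* Their sum equals
$$\mathbb E^W\Phi_W-\mathbb E^0_\delta\Phi_W=\int_0^1\operatorname{Var}^{uW}(\Phi_W)\,du .$$
Since $W(t)\le t^2/8$, Lemma 4.4 and (4.3) bound the integrand by a constant times $\sum_rm(r)^4/r$, where $r$ runs over the scales. Choose $b\in(1/4,d)$. By (2.2), the sum is $\lesssim\sum_rr^{4b-1}\lesssim1$. ∎

### 6.2. A statistic that detects the field

Choose an interval $J_0\subset J$ and a constant $h_0>0$ such that $h\ge h_0$ on $J_0$. Suppose that $4r\le r_0$ and that both intervals $I_\pm(x,r)$ lie in $J_0$. Put
$$\ell_\pm(\mathcal C)=h_0\,a\,\#(\mathcal C\cap I_\pm(x,r)),\qquad Y_{x,r}=\sum_{\mathcal C}\ell_-(\mathcal C)\,\ell_+(\mathcal C).$$
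The variable $Y_{x,r}$ is increasing, since it is a multiple of the number of connected pairs in $I_-\times I_+$.

**Lemma 6.2.** *For fixed $r$ and small $\delta$, we have $\mathbb E^h_\delta Y_{x,r}-\mathbb E^0_\delta Y_{x,r}\ge c\,m(r)^4$, where $c$ does not depend on $x$ or $r$.*

*Proof.* Write $Y=Y_{x,r}$ and $m=m(r)$, and let $h'=h_0\mathbf 1_{I_-\cup I_+}$. By Lemma 4.1, $\mathbb P^h_\delta$ dominates $\mathbb P^{h'}_\delta$. We have $\mathbb P^{h'}_\delta\propto e^G\mathbb Q$, where
$$\mathbb Q\propto e^{\sum_{\mathcal C}(W(\ell_-)+W(\ell_+))}\,\mathbb P^0_\delta,\qquad G=\sum_{\mathcal C}\big(W(\ell_-+\ell_+)-W(\ell_-)-W(\ell_+)\big).$$
The density of $\mathbb Q$ is increasing, so $\mathbb Q$ dominates $\mathbb P^0_\delta$. Since $0<W''\le1/4$, we have $0\le G\le Y/4$.

The event of Lemma 3.3 is increasing, so it has $\mathbb Q$-probability at least $c$. On that event $G\ge cm^2$, because $W''$ is bounded below on compact sets. Hence $\mathbb E_{\mathbb Q}e^G\ge1+z$, where $z=c_2m^2$ and the constant $c_2>0$ is small enough that $z\le1$.

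For $0\le y\le z$ it follows that
$$\mathbb P^h_\delta(Y\le y)\le\mathbb P^{h'}_\delta(Y\le y)\le\frac{e^{z/4}}{1+z}\,\mathbb Q(Y\le y)\le\Big(1-\frac z4\Big)\mathbb P^0_\delta(Y\le y).$$
Lemma 2.1(i), applied around $I_-$, gives $\mathbb P^0_\delta(Y=0)\ge c$. So $\mathbb P^0_\delta(Y\le y)-\mathbb P^h_\delta(Y\le y)$ is at least $cz$ on $[0,z]$. It is non-negative for all $y$. Integration over $y$ proves the lemma. ∎

Let $\Psi_n$ be the sum of the $Y_{x,r}$ over all allowed pairs with $r=2^{-k}$, $0\le k\le n$ and $x\in r\mathbb Z$. Put
$$S_n=\sum_{k=0}^n2^{k(1-4d)} .$$

**Proposition 6.3.** *For all large $n$, and for $\delta$ small enough depending on $n$,*
$$\mathbb E^h_\delta\Psi_n-\mathbb E^0_\delta\Psi_n\gtrsim S_n,\qquad\operatorname{Var}^h_\delta\Psi_n+\operatorname{Var}^0_\delta\Psi_n\lesssim S_n .$$

*Proof.* For each large $k$ there are $\asymp2^k$ allowed values of $x$. So the first bound follows from Lemma 6.2 and (2.3).

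The products $I_-(x,r)\times I_+(x,r)$ are disjoint for distinct pairs $(x,r)$. Hence $\Psi_n=\sum_{\mathcal C}f(\mathcal C)$ with $0\le f\le h_0^2L^2$, and $f$ vanishes on clusters of diameter less than $2^{-n}$. The second bound follows from Lemma 4.4, (4.3) and (2.3). ∎

## 7. Strong fields in the Ising model

In this section $q=2$. We may assume $\rho\le r_0$, and we write $K=K_\rho$. We use the graph in which $K$ is contracted to a single vertex with spin $\sigma_K$. The field is represented by edges from $J$ to a ghost vertex $\mathfrak g$ with spin $+$. Call the resulting graph $G_1$.

**Lemma 7.1.** *Let $t<\rho$, and let $x\in J$ be at distance at least $t$ from the endpoints of $J$. Consider the sourceless random current on $G_1$. As $\lambda\to\infty$, the following event has probability tending to one, uniformly in $x$ and in $\delta\le\delta_0(\lambda)$: the current contains a lattice path in $B(x,t)$ from the left of $x$ to the right of $x$, whose endpoints are joined to $\mathfrak g$ by edges of the current.*

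*Proof.* The odd edges of the current have the law of a uniform even subgraph of the random-cluster configuration on $G_1$ [GJ]. In this proof, a *lattice cluster* is a cluster formed without the ghost edges.

Consider the radii $r=100^j/\lambda$, for $j\ge0$ with $16r\le t$. Their number tends to infinity with $\lambda$. Call $r$ *good* if both of the following hold:

- neither $A(x,r/4,r/2)$ nor $A(x,8r,16r)$ is crossed;
- $A(x,r,4r)$ contains a connected open set with an open ghost edge on each side of $x$.

Each of these three events has conditional probability at least $c$, given all lattice and ghost edges outside its half-annulus. For the first two, this is Lemma 2.1(i).

For the third, the lattice edges dominate the free measure, so Lemma 3.3 applies. Given all other edges, a ghost edge is open with probability at least $\tanh(\lambda a/2)\ge\lambda a/4$. Hence $c\,m(r)/a$ vertices carry an open ghost edge with probability at least $1-e^{-c\lambda m(r)/4}$. This is bounded below, since $\lambda m(r)\ge\lambda r\ge1$.

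Thus the number of good radii tends to infinity in probability. Each good radius gives a lattice cluster inside $A(x,r/4,16r)$ with open ghost edges on both sides of $x$.

These clusters, with their ghost edges, share only the vertex $\mathfrak g$. Evenness at $\mathfrak g$ follows from evenness at the other vertices. So the restrictions of the uniform even subgraph to them are independent and uniform.

In each such cluster, adding modulo $2$ a cycle through one left and one right ghost edge changes the parity of the number of left ghost edges used. This parity is therefore odd with probability $1/2$. When it is odd, some lattice component of the even subgraph uses an odd number of left ghost edges. That component uses an even number of ghost edges in total, so it also uses one on the right. It contains the required path. ∎

*Proof of Theorem 1.2.* The ratio in the theorem equals
$$\frac{\mu^\lambda_\delta(\sigma|_J\equiv+\mid\sigma|_K=\tau)}{\mu^\lambda_\delta(\sigma|_J\equiv+)} .$$
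It is increasing in $\tau$ and has $\mu^\lambda_\delta$-mean one. So it suffices to show that the quotient of its values at $\tau\equiv+$ and $\tau\equiv-$ tends to one.

Let $M^\lambda$ and $M^+$ be the means of $\sigma_K$ in the two contracted models. The quotient is
$$\frac{(1+M^+)(1-M^\lambda)}{(1-M^+)(1+M^\lambda)} .$$
We have $0\le M^\lambda\le M^+$. Theorem A, applied between $J$ and $K$, gives $M^+\le1-c_\rho$. It remains to bound $M^\lambda$ from below.

Remove a segment of length $t\le\rho/4$ from each end of $J$, and call the remaining interval $J'$. For $I\subset J$, let $M[I]$ be the mean of $\sigma_K$ with plus spins on $I$ and no other field. The GHS inequality [GHS] shows that magnetization is subadditive in non-negative fields. Together with Lemma 2.1, this gives
$$M^+\le M[J']+M[J\setminus J']\le M[J']+O((t/\rho)^c).\tag{7.1}$$

Form $G_2$ from $G_1$ by adding extra ghost edges on $J'$ with a large finite coupling. Let $M_2$ be the mean of $\sigma_K$ on $G_2$. The switching lemma for nested graphs [ADS, Lemma 2.2] states that
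$$M^\lambda/M_2=\mathbb P\big(K\leftrightarrow\mathfrak g\text{ in }n_1+n_2\text{ using only edges of }G_1\big).$$
Here $n_1$ is a sourceless current on $G_1$, and $n_2$ is an independent current on $G_2$ with sources $K$ and $\mathfrak g$.

The current $n_2$ contains a simple path from $K$ to $\mathfrak g$. If its last edge is in $G_1$, the event above occurs. Otherwise $n_2$ contains a lattice path from $K$ to a vertex $x\in J'$, which we choose as a function of $n_2$.

By planarity, this path meets any path in $n_1$ of the kind described in Lemma 7.1. The event then occurs again. By independence and Lemma 7.1, $M^\lambda\ge(1-o(1))M_2$ as $\lambda\to\infty$, uniformly in the extra coupling and in small $\delta$.

Sending that coupling to infinity and using the Griffiths inequality gives $M^\lambda\ge(1-o(1))M[J']$. Combine this with (7.1), and let $t\to0$. ∎

## 8. Proof of Theorem 1.1

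All limits in $\delta$ are taken along the given sequence.

**Convergence with a cutoff.** Fix $\eta>0$, and write $\Phi_\delta=\Phi_{W_\eta}$. Choose an integer $k$ with $kb>1$. We have $W_\eta(t)\le\eta^{1-k}t^k$.

By (4.3) and (2.2), clusters of diameter at most $\rho$ contribute $O(\eta^{1-k}\rho^{kb-1})$ to the mean of $\Phi_\delta$. This holds under both $\mathbb P^0_\delta$ and $\mathbb P^{W_\eta}$. In particular, both means are bounded in $\delta$.

Proposition 5.3 applies to the finitely many larger loops. Hence, under $\mathbb P^0_\delta$, the pair $(\Gamma_\delta,\Phi_\delta)$ converges in law to $(\Gamma,\Phi)$, where
$$\Phi=\sum_{\gamma\text{ outer}}W_\eta(\ell^h(\gamma))<\infty .$$

The variables $e^{\Phi_\delta}$ are uniformly integrable. Indeed,
$$Z^{W_\eta}\,\mathbb P^{W_\eta}(\Phi_\delta\le M)\le e^M ,$$
so Markov's inequality shows that $Z^{W_\eta}$ is bounded in $\delta$. Then
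$$\mathbb E^0_\delta[e^{\Phi_\delta};\Phi_\delta>M]=Z^{W_\eta}\,\mathbb P^{W_\eta}(\Phi_\delta>M)=O(1/M),$$
with a constant depending on $\eta$. It follows that the law of $\Gamma_\delta$ under $\mathbb P^{W_\eta}$ converges to $\mathbb P^{h,\eta}=Z_\eta^{-1}e^\Phi\mathbb P^0$.

**Removing the cutoff.** Each loop is determined by the primal cluster along which it runs. By Proposition 4.3(a) and (4.4), we can couple $\mathbb P^W$ and $\mathbb P^{W_\eta}$ so that the loops of diameter greater than $2\varepsilon$ agree, except with probability
$$C_\rho\eta+O(\rho^{-1}e^{-c\varepsilon/\rho}).$$
Choose $\varepsilon$, then $\rho$, then $\eta$. This shows that the Prokhorov distance between the two loop laws tends to zero with $\eta$, uniformly in small $\delta$.

Therefore the laws of $\Gamma_\delta$ under $\mathbb P^h_\delta$ form a Cauchy sequence, and their limit is $\lim_{\eta\to0}\mathbb P^{h,\eta}$. Together with Proposition 5.3 and (2.1), this proves the convergence and part (a).

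**Conformal covariance.** By reflection, $\varphi$ is analytic near $J$, and $\varphi'>0$ on $J$. Split $J$ into short intervals, on each of which $\varphi'$ is within a factor $1\pm\theta$ of a constant $\lambda$.

For $x$ in such an interval and small $\varepsilon$, the condition $\operatorname{dist}(\varphi(x),\varphi(\gamma))\le\varepsilon$ is sandwiched between the conditions $\operatorname{dist}(x,\gamma)\le(1\pm O(\theta))\varepsilon/\lambda$. The change of variables in the integral gives a factor $\lambda$, and $F(\varepsilon/\lambda)/F(\varepsilon)\to\lambda^{d-1}$.

Letting $\varepsilon\to0$ and then $\theta\to0$, we obtain $\ell^{\tilde h}(\varphi(\gamma))=\ell^h(\gamma)$ almost surely. So $\varphi$ sends $\mathbb P^{h,\eta}$ to $\tilde{\mathbb P}^{\tilde h,\eta}$. Since $\varphi$ extends to a homeomorphism of the closures, we may let $\eta\to0$. This proves (b).

**Equivalence.** Suppose $q<2+\sqrt2$, so that $d>1/4$. Relative entropy does not increase under measurable maps, and it is lower semicontinuous under weak convergence. By Proposition 6.1, both $H(\mathbb P^h|\mathbb P^0)$ and $H(\mathbb P^0|\mathbb P^h)$ are finite. So the two laws are equivalent.

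**Singularity.** For fixed $n$, the statistic $\Psi_n$ involves only clusters of diameter at least $2^{-n}$. By Proposition 5.3, it converges in law under both measures to the same measurable function $\Psi_n(\Gamma)$.

Its second moments are bounded in $\delta$, by (4.3) and Proposition 6.3. So the means converge, and the variance bounds pass to the limit by Fatou's lemma. The limiting means differ by at least $cS_n$, which shows that $\mathbb P^h\ne\mathbb P^0$ for every $q$.

If $q\ge2+\sqrt2$, then $d\le1/4$ and $S_n\to\infty$. Let $E_n$ be the event that $\Psi_n(\Gamma)$ exceeds the average of its two means. Chebyshev's inequality gives
$$\mathbb P^0(E_n)+\mathbb P^h(E_n^c)\lesssim1/S_n\to0 .$$
So the two laws are mutually singular, and (c) is proved.

The last sentence of the theorem follows from [KS1, KS2] and the conformal invariance of CLE$(16/3)$. ∎

**Remark 8.1.** Proposition 5.3 also applies under $\mathbb P^h_\delta$, so the lengths converge jointly with the loops. For $q=2,3$, the clusters are coloured independently given the edges, and a cluster of length $t$ has colour $1$ with probability $e^{\varsigma t}/(q-1+e^{\varsigma t})$. Hence the coloured clusters of the Potts model converge as well.

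## Appendix A. Auxiliary results on crossings

*Proof of Lemma 2.1.* (i) Apply Theorem A successively in disjoint half-annuli whose radii have ratio $2$.

(ii) Under the free measure on $B(x,R)$, condition on the outermost arch in $A(x,r,R)$. The configuration below it is wired on the arch, so it dominates the restriction of the measure wired on $\partial B(x,R)$. Thus the free probability of the event is at least its wired probability times the probability of an arch. Every boundary condition lies between these two, so (i) gives the claim.

(iii) Apply the same argument with arches near both semicircles. Wiring the two arches together changes probabilities by a factor of at most $q$. So the probability of crossing $A(x,2r,R/2)$ is the same up to constants for all boundary conditions on the semicircles of $A(x,r,R)$.

By Theorem A and FKG, a crossing can be extended by a factor $2$ at either end at a constant cost. Crossings of $A(x,r,u)$ and $A(x,u,R)$ can likewise be joined at a constant cost, using arches and a short crossing near radius $u$. Conditioning on one of these half-annuli gives the converse inequality. Radii of order $\delta$ are handled by finite energy.

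(iv) Explore the open components that meet the inner semicircle one at a time, until $k$ crossing components have been found. The unexplored edges are dominated by the measure with both semicircles wired. So the conditional probability of one more crossing is $O(\pi(r,R))$ by (iii), and at most $1-c$ by (i). Summing the resulting geometric tail proves both bounds. ∎

## References

[AB] M. Aizenman, A. Burchard, Hölder regularity and dimension bounds for random curves, *Duke Math. J.* 99 (1999).

[ADS] M. Aizenman, H. Duminil-Copin, V. Sidoravicius, Random currents and continuity of Ising model's spontaneous magnetization, *Comm. Math. Phys.* 334 (2015).

[AL] I. Affleck, A. Ludwig, Universal noninteger "ground-state degeneracy" in critical quantum systems, *Phys. Rev. Lett.* 67 (1991).

[AOS] I. Affleck, M. Oshikawa, H. Saleur, Boundary critical phenomena in the three-state Potts model, *J. Phys. A* 31 (1998).

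[BBCK] M. Biskup, C. Borgs, J. Chayes, R. Kotecký, Gibbs states of graphical representations of the Potts model with external fields, *J. Math. Phys.* 41 (2000).

[Ca] F. Camia, Conformal covariance of connection probabilities and fields in 2D critical percolation, *Comm. Pure Appl. Math.* 77 (2024).

[CCK] F. Camia, R. Conijn, D. Kiss, Conformal measure ensembles for percolation and the FK-Ising model, arXiv:1507.01371.

[CDHKS] D. Chelkak, H. Duminil-Copin, C. Hongler, A. Kemppainen, S. Smirnov, Convergence of Ising interfaces to Schramm's SLE curves, *C. R. Math.* 352 (2014).

[CGN] F. Camia, C. Garban, C. Newman, Planar Ising magnetization field I, *Ann. Probab.* 43 (2015); II, *Ann. Inst. H. Poincaré Probab. Stat.* 52 (2016).

[CZ] R. Chatterjee, A. Zamolodchikov, Local magnetization in critical Ising model with boundary magnetic field, *Mod. Phys. Lett. A* 9 (1994).

[DM] H. Duminil-Copin, I. Manolescu, Planar random-cluster model: scaling relations, *Forum Math. Pi* 10 (2022).

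[DMT] H. Duminil-Copin, I. Manolescu, V. Tassion, Planar random-cluster model: fractal properties of the critical phase, *Probab. Theory Related Fields* 181 (2021).

[GHS] R. Griffiths, C. Hurst, S. Sherman, Concavity of magnetization of an Ising ferromagnet in a positive external field, *J. Math. Phys.* 11 (1970).

[GJ] G. Grimmett, S. Janson, Random even graphs, *Electron. J. Combin.* 16 (2009).

[GK] C. Garban, A. Kupiainen, Energy field of critical Ising model and examples of singular fields in QFT, arXiv:2502.02554.

[GPS] C. Garban, G. Pete, O. Schramm, Pivotal, cluster, and interface measures for critical planar percolation, *J. Amer. Math. Soc.* 26 (2013).

[Gr] G. Grimmett, *The Random-Cluster Model*, Springer, 2006.

[GZ] S. Ghoshal, A. Zamolodchikov, Boundary S matrix and boundary state in two-dimensional integrable quantum field theory, *Int. J. Mod. Phys. A* 9 (1994).

[HKK] U. T. Hansen, B. Kjær, F. R. Klausen, The uniform even subgraph and its connection to phase transitions of mathematical physics models, *Comm. Math. Phys.* (2025).

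[Ke] H. Kesten, The incipient infinite cluster in two-dimensional percolation, *Probab. Theory Related Fields* 73 (1986).

[KS1] A. Kemppainen, S. Smirnov, Conformal invariance of boundary touching loops of FK Ising model, *Comm. Math. Phys.* 369 (2019).

[KS2] A. Kemppainen, S. Smirnov, Conformal invariance in random cluster models. II. Full scaling limit as a branching SLE, arXiv:1609.08527.

[La] G. Lawler, Minkowski content of the intersection of a Schramm–Loewner evolution (SLE) curve with the real line, *J. Math. Soc. Japan* 67 (2015).

[MW] B. McCoy, T. T. Wu, Theory of Toeplitz determinants and the spin correlations of the two-dimensional Ising model. IV, *Phys. Rev.* 162 (1967).

[NW] P. Nolin, W. Werner, Asymmetry of near-critical percolation interfaces, *J. Amer. Math. Soc.* 22 (2009).

[O1] OpenAI, Square-lattice FK interfaces and nested loops for $1\le q<4$, preprint, github.com/openai/math, September 2026.

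[O2] OpenAI, Natural occupation measures for critical square-lattice FK interfaces, preprint, github.com/openai/math, October 2026.

[Pa] L. Papon, Interface scaling limit for the critical planar Ising model perturbed by a magnetic field, arXiv:2411.16452.

[Pe] Y. R. Pei, Mixing-rate and thermal exponents for planar random-cluster models, arXiv:2612.12312.
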